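\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{The spectrum of semistability growth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semistability growth of a finitely presented group measures how far out a loop must lie before it can be pushed to infinity while avoiding a given ball. It is known to be linear for hyperbolic groups. We prove that every computable non-decreasing function which is at least linear is, up to equivalence, the semistability growth of a finitely presented group with solvable word problem. This determines exactly which computable functions occur. We also show that the semistability growth of the Baumslag--Gersten group outgrows every iterated exponential, and that a group with solvable word problem can have semistability growth with no computable upper bound.
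\end{abstract}

\section*{Introduction}

A long-standing problem asks whether every finitely presented group is semistable at infinity; see \cite{Mihalik} for a survey. Funar, Giannoudovardi and Otera \cite{FGO} attached a function to this property. Let $G$ be a one-ended finitely presented group with Cayley complex $X$, and fix a geodesic ray from the identity. The \emph{semistability growth} is
$$
S_G(r)=\min\left\{N\geq r\;\middle|\;\begin{matrix}\text{every loop on the ray outside the $N$-ball can be pushed}\\ \text{arbitrarily far along the ray, avoiding the $r$-ball}\end{matrix}\right\}.
$$
The group is semistable precisely when $S_G$ takes finite values. Up to the usual equivalence $\simeq$, the function does not depend on the presentation.

Earlier work on this invariant has produced linear bounds. Its analogue one dimension lower, the end-depth, is linear for every finitely presented one-ended group, and the semistability growth itself is linear for hyperbolic groups \cite{FGO}. For groups that are simply connected at infinity it agrees with the sci growth of Funar and Otera \cite{FO}, which is linear for most non-uniform lattices \cite{FGO}. Many more groups are known to be semistable, among them all one-relator groups \cite{MT1} and the finitely presented groups that are hyperbolic relative to semistable subgroups \cite{HM}, but these theorems are qualitative. We know of no published example of a semistable group whose growth is not linear.

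In this paper we ask which functions occur, and we answer this for computable functions.

\begin{result}\label{thm:A}
Let $f:\NN\rightarrow\NN$ be computable and non-decreasing. Then $f\simeq S_G$ for some finitely presented, one-ended, semistable group $G$ if and only if $f(n)\succ n$. In that case $G$ can be taken to have solvable word problem.
\end{result}

The groups of Theorem \ref{thm:A} come from a Higman embedding, but very fast growth already occurs with one relator. Put $T_0=1$ and $T_{k+1}=2^{T_k}$.

\begin{result}\label{thm:B}
The Baumslag--Gersten group $G=\langle a,b,s\mid b\inv ab=a^2,\ s\inv as=b\rangle$ satisfies $S_G(n)\succ T_{\lfloor\log_2 n\rfloor}$.
\end{result}

The spectrum is not confined to computable functions, and the linear bound for hyperbolic groups has no relative version.

\begin{result}\label{thm:C}
There is a finitely presented, one-ended, semistable group $G$ with solvable word problem such that $S_G$ is bounded above by no computable function. Moreover, $G$ is hyperbolic relative to a subgroup with linear semistability growth.
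\end{result}

So if all finitely presented groups are semistable, the radius $S_G(r)$ still cannot be estimated effectively, even with the help of a solution to the word problem. We do not determine which non-computable functions occur, and we do not address groups that are simply connected at infinity.

The proofs go as follows. The Cayley complex of an HNN extension over $\langle t\rangle\cong\ZZ$ is glued together from vertex spaces and infinite strips. When $t$ is distorted, a strip can leave a ball, travel very far, and come back. A loop that crosses the strip once on this excursion is trapped. In Section \ref{sec:strips} we turn this into a lower bound for $S_G$ in terms of the word lengths of the powers of $t$, and we show that the bound is attained for a suitable family of extensions. The upper bound is a quantitative form of an easy case of the combination theorem of Mihalik and Tschantz \cite{MT2}; extensions of the same shape were used by Bridson to obtain large Dehn functions, see \cite[Theorem 1]{OS}. In Section \ref{sec:spectrum} we prescribe the lengths of the powers of a central element in one of Hall's groups and deduce Theorem \ref{thm:A}. Section \ref{sec:fast} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

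\section{Preliminaries}

\subsection{Notation and basic definitions}

We let $\NN=\{0,1,2,\dots\}$ and $[g,h]=ghg\inv h\inv$. Given non-decreasing functions $f$ and $g$, we write $f\prec g$, or $g\succ f$, when some constant $C$ satisfies $f(n)\leq Cg(Cn+C)+C$ for all $n$. If both $f\prec g$ and $g\prec f$, we write $f\simeq g$. Word length with respect to the finite generating set in use is written $\abs{g}$.

Let $X$ be the Cayley $2$-complex of a finite presentation of $G$. We write $X_r$ for the subcomplex formed by the cells all of whose vertices have length greater than $r$. If $G$ is one-ended, then $X_r$ has a unique infinite component, which we call $U_r$. Unless stated otherwise, paths are edge paths and homotopies of paths fix the endpoints.

\begin{definition}\label{def:S}
Let $G$ be one-ended and $N\geq r$. We say that $N$ \emph{controls} $r$ if, for every $R\geq N$, every path in $U_N$ with endpoints in $U_R$ is homotopic in $X_r$ to a path in $U_R$. We let $S_X(r)$ be the least $N$ that controls $r$, and call $G$ \emph{semistable} if it exists for every $r$.
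\end{definition}

This is the function from the introduction, with $X_r$ in the role of the complement of the $r$-ball. Indeed, let $\gamma$ be a geodesic ray from the identity. A loop in $X_N$ based on $\gamma$ can be conjugated along $\gamma$ to a path in $U_N$ with endpoints in $U_R$. Conversely, such a path becomes a loop based on $\gamma$ once its endpoints are joined to $\gamma(R+1)$ inside $U_R$. The function $S_X$ is non-decreasing, and $S_X(r)\geq r$.

It is enough to test paths whose endpoints are very far out.

\begin{lemma}\label{lem:far}
Let $G$ be one-ended and $N\geq r$. Suppose that for every $R\geq N$ there is some $R'\geq R$ such that every path in $U_N$ with endpoints in $U_{R'}$ is homotopic in $X_r$ to a path in $X_R$. Then $N$ controls $r$.
\end{lemma}
\begin{proof}
Let $p$ be a path in $U_N$ with endpoints in $U_R$. As $U_R$ is connected and contains $U_{R'}$, there are paths $\alpha,\beta$ in $U_R$ such that $\alpha p\beta$ has its endpoints in $U_{R'}$. Then $\alpha p\beta$ is homotopic in $X_r$ to a path $q$ in $X_R$. Hence $p$ is homotopic in $X_r$ to $\alpha\inv q\beta\inv$. This path lies in $X_R$ and starts in $U_R$, so it lies in $U_R$.
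\end{proof}

Let $X'$ come from another finite presentation of $G$. Choose equivariant cellular maps $\varphi:X\rightarrow X'$ and $\psi:X'\rightarrow X$ that are the identity on vertices and send edges to paths. For some $c\geq1$ and all $n$, we have $\varphi(X_{cn+c})\subset X'_n$ and $\psi(X'_{cn+c})\subset X_n$, and each edge $e$ of $X_{cn+c}$ is homotopic in $X_n$ to $\psi\varphi(e)$. Transporting paths to $X'$ and back, Lemma \ref{lem:far} gives $S_X(r)\leq cS_{X'}(cr+c)+c$. By symmetry $S_X\simeq S_{X'}$, so we may write $S_G$.

Two functions will describe how a cyclic subgroup sits in a group.

\begin{definition}\label{def:hull}
Let $t$ be an element of infinite order in a finitely generated group. Its \emph{distortion} $D_t$ and its \emph{hull function} $h_t$ are
$$
D_t(n)=\max\{m\in\NN\mid \abs{t^m}\leq n\},\qquad h_t(n)=\max\{\abs{t^m}\mid 0\leq m\leq D_t(n)\}.
$$
\end{definition}

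Both are non-decreasing. If the lengths $\abs{t^m}$ change by a factor of at most $C$, then the new functions satisfy $D_t'(n)\leq D_t(Cn)$ and $h_t'(n)\leq Ch_t(Cn)$. So their $\simeq$-classes are unaffected by a change of generating set or by a bi-Lipschitz embedding.

We need the following refinement of Higman's embedding theorem. Without the clause on the word problem it is due to Olshanskii \cite{Ol}.

\begin{theorem}[{\cite[Theorem A]{Wagner}}]\label{thm:embed}
Every finitely generated group with solvable word problem admits a bi-Lipschitz embedding into a finitely presented group with solvable word problem.
\end{theorem}

We also use that the fundamental group of a finite graph of one-ended groups with infinite edge groups is one-ended. This follows from Stallings' theorem: in an action on a tree with finite edge stabilisers, each vertex group fixes a unique vertex, and the infinite edge groups force all these vertices and their translates to coincide.

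\subsection{Recap on Hall's groups}

The following central extensions of $\ZZ\wr\ZZ$ go back to Hall \cite{Hall}. Let $C$ be an abelian group generated by elements $z,c_1,c_2,\dots$. On the set of pairs $(c,\alpha)$ with $c\in C$ and $\alpha\in\bigoplus_{\ZZ}\ZZ$, define
\begin{equation}\label{eq:product}
(c,\alpha)(c',\alpha')=\Big(cc'\prod_{i>j}c_{i-j}^{\alpha_i\alpha'_j},\ \alpha+\alpha'\Big).
\end{equation}
The correction term is bilinear, so this is a group in which $C$ is central. Shifting the indices of $\alpha$ is an automorphism. Let $E$ be the corresponding semidirect product with an infinite cyclic group $\langle\tau\rangle$.

Write $a_i=(1,\delta_i)$, where $\delta_i$ is the $i$-th basis vector. Then $a_i=\tau^ia_0\tau^{-i}$, and \eqref{eq:product} gives $[a_j^k,a_0^l]=c_j^{kl}$ for $j\geq1$. Hence $E$ is generated by $\{\tau,a_0,z\}$, and we measure lengths with respect to this set. If $C$ has solvable word problem in the generators $z,c_1,c_2,\dots$, then so does $E$, since we can evaluate any word using \eqref{eq:product}.

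\begin{lemma}\label{lem:hall}
The following hold in $E$.
\begin{enumerate}
\item[(a)] $\abs{c_j}\leq 4j+4$, and $\abs{c_j^e}\leq 8j+6q$ for all integers $q\geq1$ and $0\leq e\leq q^2$.
\item[(b)] An element of $C$ of length at most $n$ is a product of at most $n^2$ factors from $\{z^{\pm1},c_1^{\pm1},\dots,c_n^{\pm1}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The commutator $[\tau^ja_0^k\tau^{-j},a_0^l]$ has length at most $4j+2\abs k+2\abs l$. This bounds $\abs{c_j}$. Write $e=kq+l$ with $0\leq k\leq q$ and $0\leq l<q$. Then $c_j^e=[a_j^k,a_0^q][a_j^l,a_0]$, which proves (a).

For (b), take a word of length at most $n$ representing an element of $C$ and move all letters $\tau^{\pm1}$ to the right, where they cancel. We obtain $z^ea_{i_1}^{\pm1}\cdots a_{i_p}^{\pm1}$ with $\abs e+p\leq n$ and $\abs{i_k-i_l}\leq n$ for all $k,l$. By \eqref{eq:product}, each pair $k<l$ contributes at most one factor $c_{i_k-i_l}^{\pm1}$. So there are at most $\abs e+p^2\leq n^2$ factors.
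\end{proof}

\section{Splitting over a cyclic subgroup}\label{sec:strips}

Let $B$ be a finitely presented group with elements $t$ and $u$ of infinite order, and let
$$
G=\langle B,s\mid s\inv ts=u\rangle.
$$
We use a presentation of $B$ that has $t$ and $u$ among its generators. The Cayley complex $X$ of $G$ then contains a copy of the Cayley complex of $B$ for every coset $gB$; we call these the \emph{vertex spaces}. The remaining cells form \emph{strips}. The strip through $g\in G$ consists of the $s$-edges $e_j$ from $gt^j$ to $gt^js$, for $j\in\ZZ$, together with squares $\Sigma_j$ whose boundaries run over $e_j$ and $e_{j+1}$ in opposite directions. The only $2$-cells that contain $e_j$ are $\Sigma_{j-1}$ and $\Sigma_j$.

We start with the lower bound. Here $h_t$ and $D_t$ are computed in $G$.

\begin{proposition}\label{prop:lower}
Suppose that $G$ is one-ended and semistable and that $B$ is not cyclic. Then $h_t(n)\leq 2S_X(n)+2$ for all $n$.
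\end{proposition}
\begin{proof}
Put $D=D_t(n)$ and $N=S_X(n)$, and assume that $h_t(n)>2N+2$. Choose $0\leq m\leq D$ with $\abs{t^m}=h_t(n)$.

Consider the strip through the identity. For a path $p$, let $\phi(p)$ be the number of times $p$ traverses one of the edges $e_0,\dots,e_D$, counted with sign. Then $\phi$ vanishes on the boundary of every $2$-cell other than $\Sigma_{-1}$ and $\Sigma_D$. These two squares contain the vertices $1$ and $t^D$ respectively, so neither lies in $X_n$. Therefore $\phi$ is invariant under homotopies in $X_n$. Put $R=\max\{N,D\}$. As $\abs{t^j}\leq D$ for $0\leq j\leq D$, the function $\phi$ vanishes on all paths in $X_R$. To reach a contradiction, it now suffices to find a path $p$ in $U_N$ with endpoints in $U_R$ and $\phi(p)=1$.

Since $B$ is not cyclic, it has generators $a\notin\langle t\rangle$ and $b\notin\langle u\rangle$. Let $w_1=t^ma$ and $w_2=t^msb$. These vertices are joined by the path of length three through $t^m$ and $t^ms$, on which $\phi$ takes the value $1$. All its vertices have length at least $h_t(n)-2>2N$.

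We extend this path along the lines $L_i=(w_is^k)_{k\in\ZZ}$. First, neither line contains an edge $e_j$. Indeed, suppose that $w_is^k\in\langle t\rangle$, and compare exponent sums in $s$. For $i=1$ we get $k=0$ and $a\in\langle t\rangle$. For $i=2$ we get $k=-1$ and $b\in s\inv\langle t\rangle s=\langle u\rangle$. Both are excluded.

Next, one of the two rays of $L_i$ starting at $w_i$ lies in $X_N$. Otherwise there are $k,l\geq0$ such that $w_is^{-k}$ and $w_is^l$ both have length at most $N$. The exponent sum in $s$ shows that $\abs{s^{k+l}}=k+l$, so $k+l\leq2N$. Then $\min\{k,l\}\leq N$, and so $\abs{w_i}\leq 2N$, which is false.

The two rays and the path of length three form an infinite connected subgraph of $X_N$, which therefore lies in $U_N$. Each ray eventually stays in $U_R$. Cutting the rays off at vertices of $U_R$ gives the required path $p$.
\end{proof}

\begin{corollary}\label{cor:log}
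In the situation of Proposition \ref{prop:lower}, if the presentation of $G$ has $d$ generators, then
$$
D_t(n)<(2d+1)^{2S_X(n)+2}.
$$
\end{corollary}
\begin{proof}
The elements $1,t,\dots,t^{D_t(n)}$ are distinct and lie in the ball of radius $h_t(n)$. This ball has at most $(2d+1)^{h_t(n)}$ elements.
\end{proof}

To obtain a matching upper bound, we choose a base group in which paths are easy to push.

\begin{definition}\label{def:G}
Let $P$ be a finitely presented group and let $z\in P$ have infinite order. Put
$$
B_P=P\times\ZZ^2,\qquad G(P,z)=\langle B_P,s\mid s\inv zs=z\rangle.
$$
\end{definition}

Fix a finite presentation of $P$ that has $z$ as a generator, and let $Z$ be its Cayley complex. We present $B_P$ by adding two generators that commute with each other and with the generators of $P$. The Cayley complex $Y$ of $B_P$ is then the $2$-skeleton of $Z\times\RR^2$, where $\RR^2$ is tiled by unit squares. The group $G(P,z)$ retracts onto $B_P$ and onto $P$ by killing generators. So the vertex spaces are isometrically embedded, and $h_z$ is the same in $P$ as in $G(P,z)$.

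\begin{lemma}\label{lem:product}
Let $0\leq k\leq l$. Every path in $Y$ with endpoints in $Y_{3l}$ is homotopic to a path in $Y_l$. If the path lies in $Y_{3k}$, then the homotopy can be taken in $Y_k$. In particular, $B_P$ is one-ended and $S_Y(k)\leq3k$.
\end{lemma}
\begin{proof}
Let $W_k$ be the subcomplex of $Z\times\RR^2$ formed by the cells that have no vertex $(g,v)$ with both $\abs g\leq k$ and $\|v\|_\infty\leq k$. Explicitly,
$$
W_k=(Z_k\times\RR^2)\cup(Z\times\{v\mid\|v\|_\infty\geq k+1\}).
$$
The $2$-skeleton of $W_k$ contains $Y_{3k}$ and is contained in $Y_k$.

Let $o=(\frac12,\frac12)$, and for $\lambda\geq1$ let $\delta_\lambda(g,v)=(g,o+\lambda(v-o))$. The open square $\|v\|_\infty<k+1$ is convex and contains $o$. Hence every $\delta_\lambda$ maps $W_k$ into itself, and likewise $W_l$.

Let $p$ be a path with endpoints in $Y_{3l}$. Its projection to $\RR^2$ lies in the integer grid and so avoids $o$. Thus $\delta_\lambda p$ lies in $W_l$ for some large $\lambda$. The tracks of the endpoints of $p$ under the dilations also lie in $W_l$. So $p$ is homotopic to a continuous path in $W_l$, made up of $\delta_\lambda p$ and these two tracks. If $p$ lies in $W_k$, so does the homotopy. By cellular approximation we can replace the new path by an edge path in $W_l$, and then move the homotopy into the $2$-skeleton.

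Any two vertices of $Y_{3l}$ are therefore connected in $Y_l$, so $B_P$ is one-ended. The bound on $S_Y$ follows from Lemma \ref{lem:far}.
\end{proof}

\begin{proposition}\label{prop:upper}
The group $G(P,z)$ is one-ended and semistable, and its Cayley complex $X$ satisfies
$$
S_X(r)\leq 7r+1+h_z(14r+2).
$$
\end{proposition}
\begin{proof}
Put $N=7r+1+h_z(14r+2)$. Let $R\geq N$, and let $p$ be a path whose endpoints have length greater than $7R$. We show that $p$ is homotopic to a path in $X_R$, and that the homotopy can be taken in $X_r$ when $p$ lies in $X_N$. The first statement shows that the group is one-ended. The second then gives the bound by Lemma \ref{lem:far}.

We begin by moving the $s$-edges of $p$. Consider one of them, joining $g$ to $gs$, and label the $s$-edges of its strip by $e_j=(gz^j,gz^js)$. Only finitely many $e_j$ have a vertex of length at most $7R$. So we can slide $e_0$ along the strip, in either direction, to an edge $e_J$ in $X_{7R}$. This replaces $e_0$ by a path that runs along one side of the strip, crosses $e_J$, and returns along the other side.

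If $p$ lies in $X_N$, we choose the direction as follows. Call $j$ \emph{bad} if $e_j$ has a vertex of length at most $7r$. The index $0$ is not bad. Suppose there are bad indices $i<0<j$. Then $gz^i$ and $gz^j$ have length at most $7r+1$, so $\abs{z^{j-i}}\leq14r+2$. It follows that $0<-i\leq D_z(14r+2)$, and hence
$$
\abs g\leq\abs{gz^i}+\abs{z^{-i}}\leq7r+1+h_z(14r+2)=N.
$$
This contradicts $g\in X_N$. So one of the two directions has no bad index, and sliding in that direction is a homotopy in $X_{7r}$.

After doing this for every $s$-edge, our path is a concatenation of $s$-edges in $X_{7R}$ and of paths $q$, each contained in a vertex space and having its endpoints in $X_{7R}$. If $p$ lies in $X_N$, then each $q$ lies in $X_{7r}$.

Fix such a path $q$, and let $y$ be a vertex of minimal length in its vertex space. If $\abs y>R$, then $q$ already lies in $X_R$. Otherwise, identify the vertex space with $Y$ by left translation, so that $y$ corresponds to the identity. The endpoints of $q$ lie in $Y_{6R}$, and $Y_{2R}\subset X_R$. By Lemma \ref{lem:product}, $q$ is homotopic in $Y$ to a path in $X_R$.

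It remains to keep this last homotopy in $X_r$ when $q$ lies in $X_{7r}$. If $\abs y>r$, then all of $Y$ lies in $X_r$. If $\abs y\leq r$, then $q$ lies in $Y_{6r}$, and Lemma \ref{lem:product} provides a homotopy in $Y_{2r}\subset X_r$.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper}, together with $S_X(r)\geq r$, determine the growth.

\begin{corollary}\label{cor:formula}
For $G=G(P,z)$ we have $S_G(n)\simeq n+h_z(n)$, where $h_z$ is computed in $P$.
\end{corollary}

\section{Realising the functions}\label{sec:spectrum}

We now construct a cyclic subgroup with a given hull function. Throughout this section, $f$ is computable and non-decreasing with $f(n)\succ n$.

We take $C=\langle z\rangle$ infinite cyclic and let $c_j$ be non-trivial only when $j$ is a power of $2$. We round $f$ to powers of $2$ and disregard the scales at which the rounded value repeats. This way of selecting scales in Hall's group is taken from Vandeputte \cite[Section 2]{Van}. Here it prevents an extra logarithmic factor in the upper bound of Lemma \ref{lem:hupper}.

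\begin{definition}\label{def:Ef}
For $k\in\NN$, let $F_k$ be the least power of $2$ that is greater than $f(2^k)+2^k$. Put
$$
q_k=\begin{cases}F_k&\text{if $k=0$ or $F_k>F_{k-1}$,}\\ 1&\text{otherwise,}\end{cases}
\qquad m_0=1,\qquad m_{k+1}=q_k^2m_k.
$$
Let $E_f$ be the group $E$ obtained from $C=\langle z\rangle\cong\ZZ$ with $c_{2^k}=z^{m_k}$ for all $k$, and $c_j=1$ for all other $j$.
\end{definition}

The sequence $(m_k)$ is computable, so $E_f$ has solvable word problem. In the next two lemmas, $D_z$ and $h_z$ are computed in $E_f$.

\begin{lemma}\label{lem:hupper}
For all $k$ we have $D_z(2^k)\leq4^km_k$ and $h_z(2^k)\leq40F_k$.
\end{lemma}
\begin{proof}
Each of $z,c_1,\dots,c_{2^k}$ is a power of $z$ with exponent between $0$ and $m_k$. So the first bound follows from Lemma \ref{lem:hall}(b).

Let $0\leq m\leq4^km_k$. Repeated division with remainder gives $m=\sum_{i\leq k}e_im_i$, with $0\leq e_i<q_i^2$ for $i<k$ and $0\leq e_k\leq4^k$. Thus $z^m=\prod_{i\leq k}c_{2^i}^{e_i}$, and Lemma \ref{lem:hall}(a) yields
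$$
\abs{z^m}\leq\sum_{i<k}(8\cdot2^i+6q_i)+14\cdot2^k.
$$
The $q_i$ with $i<k$ that differ from $1$ are distinct powers of $2$, none larger than $F_k$. Hence $\sum_{i<k}q_i\leq k+2F_k$. Since $k\leq2^k\leq F_k$, we obtain $\abs{z^m}\leq22\cdot2^k+6k+12F_k\leq40F_k$.
\end{proof}

\begin{lemma}\label{lem:hlower}
For all $k$ we have $h_z(12\cdot2^k)\geq F_k/2$.
\end{lemma}
\begin{proof}
Let $i\leq k$ be the first index with $F_i=F_k$. Then $q_i=F_k$, which is even. By Lemma \ref{lem:hall}(a), the element $z^{m_{i+1}}=c_{2^{i+1}}$ has length at most $8\cdot2^i+4\leq12\cdot2^k$. So $D_z(12\cdot2^k)\geq m_{i+1}$, and it suffices to bound the length $n$ of $z^{m_{i+1}/2}$ from below.

By Lemma \ref{lem:hall}(b), the integer $m_{i+1}/2$ is a sum of at most $n^2$ terms of the form $\pm m_j$. The terms with $j>i$ are multiples of $m_{i+1}$, and the others have absolute value at most $m_i$. The distance from $m_{i+1}/2$ to the nearest multiple of $m_{i+1}$ is $q_i^2m_i/2$. Therefore $n^2\geq q_i^2/2$, and in particular $n\geq F_k/2$.
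\end{proof}

\begin{proposition}\label{prop:hull}
There is a finitely presented group $P$ with solvable word problem, and an element $z\in P$ of infinite order, such that $h_z\simeq f$ and $D_z$ has a computable upper bound.
\end{proposition}
\begin{proof}
Let $n\geq1$ and $k=\lceil\log_2n\rceil$, so that $n\leq2^k\leq2n$. In $E_f$, Lemmas \ref{lem:hupper} and \ref{lem:hlower} give
$$
h_z(n)\leq40F_k\leq80\big(f(2n)+2n\big)\qquad\text{and}\qquad f(n)\leq F_k\leq2h_z(24n).
$$
As $n\prec f(n)$, this shows that $h_z\simeq f$. Lemma \ref{lem:hupper} also gives a computable bound on $D_z$. Both properties persist under the bi-Lipschitz embedding $E_f\rightarrow P$ supplied by Theorem \ref{thm:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The condition $f(n)\succ n$ is necessary because $S_G(r)\geq r$.

Conversely, assume that $f(n)\succ n$. Take $P$ and $z$ from Proposition \ref{prop:hull}, and let $G=G(P,z)$. This group is finitely presented. By Proposition \ref{prop:upper} it is one-ended and semistable, and by Corollary \ref{cor:formula} we have $S_G(n)\simeq n+f(n)\simeq f(n)$.

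The group $B_P$ has solvable word problem. If a word of length $n$ in its generators represents $z^m$, then $\abs m\leq D_z(n)$, and $D_z$ has a computable upper bound. So we can decide membership in $\langle z\rangle$ by testing finitely many exponents. Britton's lemma now solves the word problem in $G$.
\end{proof}

\section{Very fast growth}\label{sec:fast}

For the remaining two theorems we only need Corollary \ref{cor:log} and a highly distorted element. In the Baumslag--Gersten group such an element is well known \cite{Gersten}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The group $G$ is an HNN extension of the one-ended group $\langle a,b\mid b\inv ab=a^2\rangle$ over $\langle a\rangle$, so it is one-ended. Eliminating $b$ gives a presentation with one relator, so $G$ is semistable by \cite{MT1}.

Define words by $w_0=a$ and $w_{k+1}=(s\inv w_ks)\inv a(s\inv w_ks)$. By induction, $w_k$ has length $6\cdot2^k-5$ and represents $a^{T_k}$. Hence $D_a(12\cdot2^k)\geq T_{k+1}=2^{T_k}$. Corollary \ref{cor:log} with $d=3$ gives
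$$
2^{T_k}<8^{2S_X(12\cdot2^k)+2},\qquad\text{that is,}\qquad T_k<6S_X(12\cdot2^k)+6.
$$
Taking $k=\lfloor\log_2n\rfloor$ completes the proof.
\end{proof}

The next lemma uses McCool's method \cite{McCool} for separating the word problem from the power problem.

\begin{lemma}\label{lem:wild}
There is a finitely presented group $P$ with solvable word problem, and an element $z\in P$ of infinite order, such that $D_z$ has no computable upper bound.
\end{lemma}
\begin{proof}
Let $j_1,j_2,\dots$ be a computable enumeration, without repetitions, of a non-recursive set $A$ of positive integers. Let $C$ be the abelian group generated by $z,c_1,c_2,\dots$ subject to the relations $c_{j_i}=z^{i!}$. It is free abelian on $z$ and the $c_j$ with $j\notin A$.

We claim that $C$ has solvable word problem. Consider a word $z^{e_0}\prod_{j\in J}c_j^{e_j}$, where $J$ is finite and non-empty and $e_j\neq0$ for $j\in J$. Put $e=\abs{e_0}+\sum_{j\in J}\abs{e_j}$. Suppose that the word is trivial. Then $J\subset A$. Let $i$ be maximal with $j_i\in J$. The contribution of $c_{j_i}$ to the exponent of $z$ must be cancelled by the other letters, so $i!\leq e\cdot(i-1)!$, that is, $i\leq e$. Hence the word is non-trivial unless $J\subset\{j_1,\dots,j_e\}$, and in that case we can evaluate it as a power of $z$. This proves the claim.

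The associated group $E$ therefore has solvable word problem. By Lemma \ref{lem:hall}(a), we have $i\leq i!\leq D_z(4j_i+4)$ for all $i$. A computable upper bound on $D_z$ would thus tell us how much of the enumeration to inspect in order to decide whether $j\in A$. So there is no such bound in $E$. The same then holds in the group $P$ given by Theorem \ref{thm:embed}.
\end{proof}

For these $P$ and $z$, the group $G(P,z)$ would not do, since a solution to its word problem would decide membership in $\langle z\rangle$. We therefore attach the strips to a surface group instead.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $P$ and $z$ from Lemma \ref{lem:wild}, and let $x$ be a generator of the factor $\ZZ^2$ of $B_P$. Let $\Gamma=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1][a_2,b_2]\rangle$ be the fundamental group of the closed surface of genus two. Put
$$
B=B_P*_{x=a_1}\Gamma,\qquad G=\langle B,s\mid s\inv zs=a_2\rangle.
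$$
The groups $B_P$ and $\Gamma$ are one-ended and semistable, the former by Lemma \ref{lem:product} and the latter because it acts geometrically on a plane. So $G$ is one-ended. Amalgamated products and HNN extensions of finitely presented semistable groups over finitely generated subgroups are semistable \cite{MT2}, so $G$ is semistable.

We may assume that the generators of $G$ include those of $P$. Then the distortion of $z$ in $G$ is at least its distortion in $P$. By Corollary \ref{cor:log}, the function $S_G$ has no computable upper bound.

The subgroups $\langle a_1\rangle$ and $\langle a_2\rangle$ are maximal cyclic and non-conjugate in the torsion-free hyperbolic group $\Gamma$. Hence $\Gamma$ is hyperbolic relative to them \cite[Theorem 7.11]{Bowditch}. We apply two parts of Dahmani's combination theorem \cite[Theorem 0.1]{Dahmani}. By the first, amalgamating a relatively hyperbolic group with a finitely generated group $H$ along a peripheral subgroup gives a relatively hyperbolic group in which $H$ replaces that subgroup. So $B$ is hyperbolic relative to $B_P$ and $\langle a_2\rangle$. By the second, an HNN extension that conjugates one peripheral subgroup into another, non-conjugate, one is hyperbolic relative to the remaining peripheral subgroups. So $G$ is hyperbolic relative to $B_P$.

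By Lemma \ref{lem:product}, the subgroup $B_P$ has linear semistability growth. It also has solvable word problem, and a group that is hyperbolic relative to a subgroup with solvable word problem has solvable word problem itself \cite{Farb}.
\end{proof}

\end{document}
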